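\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs,enumitem}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\eqdef{\coloneqq}
\newcommand\bd[2]{\partial_{#1}^{#2}}
\newcommand\cp[1]{\mathbin{\#_{#1}}}
\newcommand\lp{\mathbin{\triangleright}}
\newcommand\rp{\mathbin{\triangleleft}}
\newcommand\celto{\Rightarrow}
\newcommand\sub{\rightsquigarrow}
\newcommand\cl[1]{\mathrm{cl}\{#1\}}
\newcommand\un{\varepsilon}
\newcommand\arr{\vec{I}}
\newcommand\F{\mathsf{F}}
\newcommand\G{\mathsf{G}}
\newcommand\E{\mathsf{E}}
\newcommand\T{\mathsf{T}}
\newcommand\R{\mathscr{R}}
\newcommand\id{\mathrm{id}}
\newcommand\qeq{\overset{?}{=}}
\DeclareMathOperator{\Pd}{Pd}
\DeclareMathOperator{\sk}{sk}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
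\newtheoremstyle{numbered}{\topsep}{\topsep}{}{0pt}{\bfseries}{}{5pt}
  {\thmnumber{#2}\thmnote{\normalfont\ (#3).}}
\theoremstyle{numbered}
\newtheorem{dfn}[thm]{}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{comm}[thm]{Comment}
\setlist{itemsep=0pt,topsep=1ex}

\title{Invertible contexts in diagrammatic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chanavat and Hadzihasanovic proved that a round context in a diagrammatic set has a weak inverse if it is built out of equivalences.
We replace this hypothesis with a necessary and sufficient one: a round context has a weak inverse preserved by all morphisms if and only if it passes a division test on two generic cells, if and only if its universal equation is an acyclic cofibration.
In dimension 1 these are exactly the contexts built out of equivalences.
In every higher dimension the class is strictly larger, and includes the contexts induced by adjunctions.
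The main tool is a theorem which allows any round diagram to be substituted for a generic cell, including inside degenerate cells.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Many arguments in higher category theory come down to solving an equation $\F x \qeq b$, where $x$ is an unknown cell and $\F$ is a \emph{context}, a pasting diagram with a hole for $x$.
One is led to ask:
\begin{center}
\emph{which contexts can one divide by?}
\end{center}
There are two places to look for an answer.
\begin{itemize}
\item \emph{In the parts.} If each diagram pasted around the hole is an equivalence, one can hope to remove them one at a time.
\item \emph{In the whole.} A context is an operation, and may be reversible although none of its parts is. The standard example is transposition along an adjunction in a 2-category \cite{KS74}.
\end{itemize}
In infinite dimension, the results that we know of are of the first kind.
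The division lemma for strict $\omega$-categories is due to Lafont, M\'etayer, and Worytkiewicz \cite{LMW10}, and Henry and Loubaton have studied equations with marked coefficients in the same setting \cite{HL23}.
Fujii, Hoshino, and Maehara proved a version for algebraic weak $\omega$-categories, with a converse for whiskering by a 1-cell \cite[Proposition 3.2.22]{FHM24}.
For diagrammatic sets, Chanavat and Hadzihasanovic showed that every \emph{weakly invertible} round context, meaning one built out of equivalences, has an inverse up to natural equivalence \cite[Theorem 5.22]{CH24b}.
The same contexts underlie the marked horns of the later model structures \cite{CH24c,Cha25a,CH25}.

This article gives an answer of the second kind.
Weakly invertible contexts are preserved by morphisms of diagrammatic sets, so they have a weak inverse not only in their own diagrammatic set $X$, but after transport along any $X \to Y$.
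We call a round context with this property \emph{absolutely invertible}.
Without some such stability, a context could be invertible merely because $X$ has nothing to put in its hole.
Write $X[x]$ for $X$ with a freely attached cell $x$.

\begin{thm*}
Let $\F\colon \Pd X(v,w) \to \Pd X(v',w')$ be a round context in any diagrammatic set, and let $x\colon v \celto w$ and $y\colon v' \celto w'$ be freely attached cells.
The following are equivalent:
\begin{itemize}
\item $\F$ is absolutely invertible;
\item $\F$ has a weak inverse in $X$ which remains one along every $X \to Y$;
\item $\F s \simeq y$ has a solution in $X[y]$, and $\F t \simeq \F x$ implies $t \simeq x$ in $X[x]$;
\item freely adjoining to $X[y]$ a solution of $\F x \qeq y$ is an acyclic cofibration in the model structure for $(\infty,\infty)$-categories.
\end{itemize}
These conditions hold for weakly invertible round contexts and for transpositions along adjunctions, and pass to composites and to rounded higher contexts.
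In dimension $1$, they force $\F$ to be weakly invertible.
In each dimension $n \geq 2$, they hold for a context which is not even parallel to a weakly invertible one.
\end{thm*}

\noindent
The theorem of Chanavat and Hadzihasanovic is an ingredient of the proof, and is not reproved here.
We also do not claim that equivalences and adjunctions generate all absolutely invertible contexts.

In outline, the proof is a Yoneda argument: a solution for the generic $y$ contains $y$ exactly once, so it is a context, and this context is the inverse.
The difficulty is that a morphism out of $X[x]$ can only send $x$ to a \emph{cell}, whereas natural equivalences are indexed by all \emph{round diagrams}.
To replace $x$ with a round diagram in an equivalence, one must do so in every degenerate cell on $x$, and these are indexed by arbitrary surjective cartesian maps of atoms.
Compatibility with subdivisions is known for particular degeneracies, such as unitors and invertors \cite{Cha25b}, and is central to the semi-strictification of a variant of diagrammatic sets \cite{CH25}.
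We treat all degeneracies at once, by showing that the mapping cylinder of a cartesian map is an atom and filling a horn in it.
Two consequences may be useful elsewhere: an equivalence on the generic cell always yields a natural equivalence, and every diagrammatic set embeds into an $(\infty,\infty)$-category without changing its equivalence classes of round diagrams.

\subsection*{Background on diagrammatic sets}

We use the terminology and notation of \cite{CH24b}, which rests on \cite{Had24}, and collect here the results that we need.
Molecules are globular and have no non-trivial automorphisms.
A molecule is an atom or a pasting of two proper submolecules, and the closure of each of its elements is a submolecule.
Atoms are round, and so are boundaries of round molecules.
Boundaries of negative index are empty.
A function $f$ of posets is \emph{final onto its image} if any two elements with the same image $t$ are joined by a zig-zag of elements with image $\geq t$.
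A \emph{map} of regular directed complexes is an order-preserving $f$ which sends each $\bd{k}{\alpha}y$ onto $\bd{k}{\alpha}f(y)$ and is final onto its image there.
It is \emph{cartesian} if, for each $t \leq f(y)$, the set $\{z \leq y \mid f(z) \leq t\}$ has a greatest element $y_t$, and $f(y_t) = t$.
Diagrammatic sets are presheaves on atoms and cartesian maps.
We write $u \lp d$ and $d \rp u$ for the pasting of $u$ at a subdiagram of the input and of the output of $d$, and associate $\rp$ to the left.
\begin{enumerate}[label=(C\arabic*)]
\item\label{c:ez} A cartesian map of atoms factors as a surjection followed by an inclusion. A surjection has a section, and is an isomorphism if the dimensions agree \cite[Section 1]{CH24a}.
\item\label{c:round} If $d$ is round and $\dim u = \dim d$, then $u \lp d$ and $d \rp u$ are round when defined \cite[Lemma 7.1.9]{Had24}.
\item\label{c:order} The top-dimensional cells of a round diagram $h\colon u \celto u'$ can be listed as $c_1,\ldots,c_m$ so that $d \cp{} h = d \rp c_1 \rp \cdots \rp c_m$ for each round $d$ with $\bd{}{+}d = u$. The successive outputs $u = u_0,\ldots,u_m = u'$ differ by replacing $\bd{}{-}c_i$ with $\bd{}{+}c_i$ \cite[Proposition 4.3.17]{Had24}.
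\item\label{c:gray} If $V$ is a molecule, so is $\arr \otimes V$, and its boundaries are $\bd{k}{\alpha}(\arr \otimes V) = (\{0^\alpha\} \otimes \bd{k}{\alpha}V) \cup (\arr \otimes \bd{k-1}{-\alpha}V)$ \cite[Section 7.2]{Had24}.
\end{enumerate}

The \emph{equivalences} in $X$ form the largest set $A$ of round diagrams such that each $e\colon u \celto v$ in $A$ admits a round $e^*\colon v \celto u$ and \emph{invertors} $e \cp{} e^* \celto \un u$ and $\un v \celto e^* \cp{} e$ in $A$ \cite[Theorem 2.28]{CH24b}.
Here $\un u$ is the unit on $u$.
We write $u \simeq v$ if there is an equivalence $u \celto v$.
The following facts from \cite[Sections 1 and 2]{CH24b} will be used without mention.
A round diagram whose top-dimensional cells are degenerate is an equivalence.
In particular, the unitors, such as $\lambda u\colon u \celto \un(\bd{}{-}u) \cp{} u$, give $\un v \lp u \simeq u$ and $u \rp \un v \simeq u$.
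The relation $\simeq$ is an equivalence relation, and replacing a rewritable subdiagram of a round diagram with an equivalent one gives an equivalent diagram.
Equivalences are closed under $\simeq$ and under weak inverses, and are preserved by morphisms.
We let $[v,w]_X$ be the set of $\simeq$-classes of round diagrams $v \celto w$ in $X$.

Let $v,w$ be parallel round diagrams, and let $U$ be the atom whose input and output are their shapes.
Attaching $U$ to $X$ along $v$ and $w$ gives $X[x]$, with its \emph{generic cell} $x\colon v \celto w$.
The cells of $X[x]$ outside $X$ are the $xp$, one for each surjective cartesian map of atoms $p\colon W \to U$.

A \emph{context} $\F\colon \Pd X(v,w) \to \Pd X(v',w')$ has dimension $n \eqdef \dim v + 1$.
Contexts are generated by the pastings $u \lp -$ and $- \rp u$ with $u$ round of dimension $n$, the identity $-$, composition, and promotion, which is the restriction $\F_{a,b}$ to $\Pd X(a,b)$ for $a,b\colon v \celto w$.
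A context is \emph{weakly invertible} if it can be generated using only equivalences $u$.
Every context has an expression
\begin{equation}\label{eq:layers}
\F = \ell_n \cp{n-1} (\cdots (\ell_1 \cp{0} - \cp{0} r_1) \cdots) \cp{n-1} r_n, \qquad \dim \ell_i, \dim r_i \leq i,
\end{equation}
and every well-defined composite of pastings $u \cp{k} -$ and $- \cp{k} u$ with $\dim u \leq n$ is a context \cite[Remark 3.2, Lemma 3.3]{CH24b}.
We regard a context as coming with such an expression, so that it has an image $f\F$ under each morphism $f\colon X \to Y$; we omit $f$ when it is an inclusion.
A context is \emph{round} if $v$, $w$, and $\F x$ are round, for $x$ generic.
It then preserves round diagrams $v \celto w$, and induces a function $[v,w]_X \to [v',w']_X$.

\emph{Natural equivalences} form the largest class of families of equivalences $\vartheta a\colon \F a \celto \G a$, indexed by round $a\colon v \celto w$, such that for all $a,b$ the class contains a family from ${\F_{a,b}-} \cp{} \vartheta b$ to $\vartheta a \cp{} {\G_{a,b}-}$.
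The resulting relation $\F \simeq \G$ on round contexts is a congruence for composition \cite[Proposition 3.24]{CH24b}.
A \emph{weak inverse} of $\F$ is a round context $\G$ with $\G\F \simeq -$ and $\F\G \simeq -$.
By \cite[Theorem 5.22, Lemma 5.10]{CH24b}, a weakly invertible round context has a weak inverse, and so induces a bijection $[v,w]_X \to [v',w']_X$; this last statement is the \emph{division lemma}.

\subsection*{Structure of the article}

Section \ref{sec:cyl} is combinatorial: it constructs mapping cylinders and fills certain horns in them.
In Section \ref{sec:sub}, we use these to substitute a round diagram for a generic cell (Theorem \ref{thm:sub}), and to embed a diagrammatic set into an $(\infty,\infty)$-category (Corollary \ref{cor:completion}).
Section \ref{sec:nat} reduces natural equivalence to a single equivalence on the generic cell (Theorem \ref{thm:nat}).
Section \ref{sec:main} contains the characterisation (Theorem \ref{thm:main}), its application to adjunctions (Theorem \ref{thm:mates}), and the comparison with weakly invertible contexts (Propositions \ref{prop:strict} and \ref{prop:one}).

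\section{Labellings and mapping cylinders}\label{sec:cyl}

\subsection{Labellings}

\begin{dfn}[Labelling]
Let $P$ be a regular directed complex and $Y$ a diagrammatic set.
A \emph{labelling $L$ of $P$ in $Y$} consists of a diagram $u\colon P' \to Y$ and an order-preserving function $c\colon P' \to P$ such that, for each $y \in P$, the set $c^{-1}\cl{y}$ is a molecule of dimension $\dim y$ with boundaries $c^{-1}\bd{k}{\alpha}y$.
We identify isomorphic labellings.
For closed $V \subseteq P$, we write $L|_V$ for the restricted labelling and $L(V)$ for the diagram $u|_{c^{-1}V}$.
\end{dfn}

\begin{comm}
The function $c$ is a comap in the sense of \cite[Section 6.3]{Had24}, and the next lemma only repackages basic properties of comaps.
\end{comm}

\begin{lem}\label{lem:label}
Let $P$ be a regular directed complex.
\begin{enumerate}
\item If $L$ labels $P$ and $V \subseteq P$ is a molecule, then $L(V)$ is a pasting diagram of dimension $\dim V$, round if $V$ is round. The assignment $V \mapsto L(V)$ preserves boundaries and pastings.
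\item If $P$ is a union of closed subsets, then labellings of these subsets which agree on each common atom glue to a unique labelling of $P$.
\item If $P$ is an atom of positive dimension and $L$ labels $\partial P$, then each round $s\colon L(\bd{}{-}P) \celto L(\bd{}{+}P)$ determines an extension with $L(P) = s$.
\end{enumerate}
\end{lem}
\begin{proof}
We show by induction that $c^{-1}V$ is a molecule with boundaries $c^{-1}\bd{k}{\alpha}V$.
For atoms this is the definition.
If $V = V_1 \cp{k} V_2$, then $c^{-1}V_1$ and $c^{-1}V_2$ meet exactly in $\bd{k}{+}c^{-1}V_1 = \bd{k}{-}c^{-1}V_2$, so their union is their pasting, and the formulas for the boundaries of a pasting apply.
Dimension is preserved atom by atom, and roundness because $c^{-1}$ commutes with unions and intersections.

Since molecules are rigid, an isomorphism of labellings is unique when it exists.
The isomorphisms over common atoms are therefore compatible, and we glue shapes and diagrams along them.

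Finally, the shape $S$ of $s$ is round, so $\partial S$ is the gluing of $\bd{}{-}S$ and $\bd{}{+}S$ along their boundaries, which is $c^{-1}\partial P$.
Extend $c$ by sending the interior of $S$ to the greatest element of $P$.
\end{proof}

\subsection{Mapping cylinders}

The following lemma belongs to the theory of maps in \cite[Section 6.2]{Had24}; we recall the argument.

\begin{lem}\label{lem:final}
Let $f\colon B \to P$ be a map of regular directed complexes which is final onto its image, with $B$ a molecule.
Then $f(B)$ is a molecule with boundaries $f(\bd{k}{\alpha}B)$.
\end{lem}
\begin{proof}
For closed $V \subseteq B$, let $f_!V \to P$ be the discrete fibration whose fibre over $t$ is the set of connected components of $\{y \in V \mid f(y) \geq t\}$, with the orientation induced from $P$.
We claim that, if $V$ is a molecule, then so is $f_!V$, and $f_!\bd{k}{\alpha}V \to f_!V$ is the inclusion of $\bd{k}{\alpha}f_!V$.
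For atoms, this is the definition of a map.
The construction $f_!$ sends a union of two closed subsets to a pushout over their intersection.
So, inductively, $f_!(V_1 \cp{k} V_2) = f_!V_1 \cp{k} f_!V_2$, and likewise for the boundaries of this pasting.
By finality, $f_!B = f(B)$.
\end{proof}

\begin{dfn}[Mapping cylinder]
Let $q\colon W \to U$ be a cartesian map of atoms, with image $Q$.
The \emph{mapping cylinder} $M_q$ is the disjoint union of $W$, a copy $\widehat W = \{\hat y \mid y \in W\}$ of $W$, and $Q$, with the order generated by the three given orders and by $y < \hat y > q(y)$.
For closed $V \subseteq W$, let
\[ M(V) \eqdef V \cup \widehat V \cup q(V), \]
so that $\cl{\hat y} = M(\cl{y})$ is the mapping cylinder of $q|_{\cl{y}}$.
The element $\hat y$ covers $q(y)$ exactly when no $z < y$ has $q(z) = q(y)$, that is, when $\dim q(y) = \dim y$.
Hence $M_q$ is graded, with $\dim \hat y = \dim y + 1$.
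We keep the orientations of $W$ and $Q$, and set
\[
\Delta^-\hat y \eqdef \{y\} \cup \widehat{\Delta^+y}, \qquad
\Delta^+\hat y \eqdef \widehat{\Delta^-y} \cup \{q(y) \mid \dim q(y) = \dim y\}.
\]
The \emph{projection} $\pi_q\colon M_q \to U$ sends $y$ and $\hat y$ to $q(y)$, and is the inclusion on $Q$.
\end{dfn}

\begin{prop}\label{prop:cyl}
Let $q\colon W \to U$ be a cartesian map of atoms, $m \eqdef \dim W$.
Then $M_q$ is an atom and $\pi_q$ is a cartesian map.
Moreover, if $V = \bd{j}{\beta}W$ with $0 \leq j \leq m$, then $M(V)$ is a round molecule of dimension $j+1$, and
\begin{equation}\label{eq:cyl}
\bd{k}{-}M(V) = \bd{k}{-}V \cup M(\bd{k-1}{+}V), \qquad
\bd{k}{+}M(V) = M(\bd{k-1}{-}V) \cup q(\bd{k}{+}V).
\end{equation}
\end{prop}
\begin{proof}
Let $D_k^\alpha(V)$ denote the right-hand sides of \eqref{eq:cyl}, and let $\top$ be the greatest element of $W$.
For $k \leq j$, intersecting separately in $W$, $\widehat W$, and $Q$, and using that $V$ is round, we find
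\begin{equation}\label{eq:round}
D_k^-(V) \cap D_k^+(V) = \bd{k-1}{-}V \cup \widehat{\bd{k-2}{}V} \cup q(\bd{k-1}{+}V) = D_{k-1}^-(V) \cup D_{k-1}^+(V).
\end{equation}
Let $\gamma\colon \arr \otimes W \to M_q$ send $(0^-,y)$, $(1,y)$, $(0^+,y)$ to $y$, $\hat y$, $q(y)$, respectively.
By \ref{c:gray}, it sends $\bd{k}{\alpha}(\arr \otimes V)$ onto $D_k^\alpha(V)$ for every $k$.
This restriction is final onto its image.
Indeed, $\gamma$ only identifies elements of $\{0^+\} \otimes W$, and the part of $\bd{k}{\alpha}(\arr \otimes V)$ which lies there is empty or a copy of some $\bd{i}{\pm}W$, on which $q$ is final onto its image.

We prove by induction on $m$ that $M_q$ is an atom and $\gamma$ is a map.
If $m = 0$, then $\gamma$ is an isomorphism.
If $m > 0$, the inductive hypothesis shows that $M_q \setminus \{\hat\top\}$ is a regular directed complex, and that $\gamma$ restricts to a map from $\partial(\arr \otimes W)$ onto it.
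By Lemma \ref{lem:final}, $D_m^-(W)$ and $D_m^+(W)$ are molecules, both with boundaries $D_k^\alpha(W)$ for $k < m$.
They have dimension $m$, and by \eqref{eq:round} they are round and meet exactly in their boundary.
The $m$-dimensional elements of $D_m^\alpha(W)$ are those of $\Delta^\alpha\hat\top$.
Thus $M_q$ is the atom $D_m^-(W) \celto D_m^+(W)$, its boundaries are the $D_k^\alpha(W)$, and $\gamma$ is a map.
The claims about $M(V)$ follow from Lemma \ref{lem:final} applied to $\gamma|_{\arr \otimes V}$, and from \eqref{eq:round}.

On $W$ and on $Q$, the projection is a cartesian map, so by induction it suffices to check the conditions at $\hat\top$.
By \eqref{eq:cyl}, $\pi_q(\bd{k}{\alpha}M_q) = q(\bd{k}{\alpha}W) = \bd{k}{\alpha}Q$.
The zig-zags $y < \hat y > q(y)$ stay in one fibre of $\pi_q$.
Within $\bd{k}{+}M_q$, they join each element to its image in $Q$.
Within $\bd{k}{-}M_q$, they join each element to one of $\bd{k}{-}W$, where $q$ is final onto its image.
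So $\pi_q$ is a map.
Finally, if $z$ is the greatest element of $q^{-1}\cl{t}$, then $\hat z$ is the greatest element of $\pi_q^{-1}\cl{t}$.
\end{proof}

\begin{lem}\label{lem:horn}
Let $q\colon W \to U$ be a surjective cartesian map of atoms, $m \eqdef \dim W > 0$.
Let $\omega \in M_q$ be either the greatest element $\top$ of $W$ or, if $q$ is an isomorphism, the element $q(\top)$.
Let $L$ be a labelling of $M_q \setminus \{\omega,\hat\top\}$ in $Y$ such that $L(M(\bd{k}{\alpha}W))$ is an equivalence for all $0 \leq k < m$ and all $\alpha$.
Then $L$ extends to $M_q$.
\end{lem}
\begin{proof}
Suppose $\omega = \top$.
Let $N_k \eqdef W \cup M(\bd{k-1}{+}W)$, so that $N_0 = W$ and $N_m = \bd{}{-}M_q$.
We claim that $N_k$ is a molecule with $\bd{j}{+}N_k = \bd{j}{+}W \cup M(\bd{k-1}{+}W)$ for all $j \geq k$.
This is clear for $k = 0$.
If it holds for some $k < m$, then by \eqref{eq:cyl}
\[ \bd{k}{+}N_k = \bd{k}{-}M(\bd{k}{+}W) = N_k \cap M(\bd{k}{+}W), \]
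so $N_{k+1} = N_k \cp{k} M(\bd{k}{+}W)$.
The second factor has dimension $k+1$, which gives the claim for $k+1$.

Let $e_k \eqdef L(M(\bd{k}{+}W))$, an equivalence of dimension $k+1$.
Then
\[ \E \eqdef (\cdots((- \cp{0} e_0) \cp{1} e_1) \cdots) \cp{m-1} e_{m-1} \]
is a weakly invertible context on $\Pd Y(L(\bd{}{-}W), L(\bd{}{+}W))$.
Whenever $L$ is extended over $\omega$ by a round diagram $s$, we have $L(\bd{}{-}M_q) = \E s$.
Taking $s$ generic, we see from Lemma \ref{lem:label} that $\E$ is round, and that $\E s$ is parallel to the round diagram $b \eqdef L(\bd{}{+}M_q)$.
The division lemma provides a round $s$ in $Y$ and an equivalence $\E s \celto b$, by which we extend $L$ over $\omega$ and $\hat\top$.

If $\omega = q(\top)$, let $N'_k \eqdef M(\bd{k-1}{-}W) \cup U$.
The dual induction shows that $N'_{k+1} = M(\bd{k}{-}W) \cp{k} N'_k$, with $N'_0 = U$ and $N'_m = \bd{}{+}M_q$.
This gives a weakly invertible round context $\E'$, and we extend $L$ by a round $s$ and an equivalence $L(\bd{}{-}M_q) \celto \E's$.
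\end{proof}

\section{Substitutions}\label{sec:sub}

\subsection{Definition and preservation of equivalences}

\begin{dfn}[Skeleton]
We let $\sk_r X \subseteq X$ consist of the cells which factor through a cell of dimension $\leq r$.
By \ref{c:ez}, its cells of dimension $> r$ are degenerate, so its round diagrams of dimension $> r$ are equivalences.
Also by \ref{c:ez}, $\sk_r X = X \cap \sk_r X'$ whenever $X \subseteq X'$.
\end{dfn}

\begin{dfn}[Substitution]
A \emph{substitution} $\sigma\colon X \sub Y$ assigns to each cell $c\colon W \to X$ a labelling $\sigma_c$ of $W$ in $Y$, in such a way that
\begin{enumerate}
\item for each $y \in W$, the labelling assigned to $c|_{\cl{y}}$ is $\sigma_c|_{\cl{y}}$,
\item if $c$ lies in $\sk_r X$, then $\sigma_c$ lies in $\sk_r Y$.
\end{enumerate}
\end{dfn}

\noindent
Every morphism is a substitution.
By Lemma \ref{lem:label}, a substitution gives a labelling $\sigma_u$ for each diagram $u\colon P \to X$, and we write $\sigma u \eqdef \sigma_u(P)$.
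On pasting diagrams, $u \mapsto \sigma u$ preserves dimension, roundness, boundaries, and the pastings $\cp{k}$.
It need not preserve units.

\begin{prop}\label{prop:preserve}
Let $\sigma\colon X \sub Y$ be a substitution.
Then $\sigma(\un u) \simeq \un(\sigma u)$ for each round $u$, and $\sigma$ sends equivalences to equivalences.
\end{prop}
\begin{proof}
Both $\un u$ and the unitor $\un u \celto \un u \cp{} \un u$ lie in $\sk_{\dim u}X$, so their images are equivalences.
Hence $d \eqdef \sigma(\un u)$ has a weak inverse and satisfies $d \simeq d \cp{} d$, so
\[ d \simeq d \cp{} d \cp{} d^* \simeq d \cp{} d^* \simeq \un(\sigma u). \]
Let $A$ be the set of round diagrams $g = (k \rp \sigma e) \cp{} k'$, where $e\colon u \celto v$ is an equivalence in $X$ and $k,k'$ are equivalences in $Y$ of the same dimension as $e$.
For such a $g$, let $g^* \eqdef ({k'}^* \rp \sigma(e^*)) \cp{} k^*$.
Cancelling $k'$ and $k$ against their weak inverses, and using the first part, we find equivalences
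\begin{align*}
k_1&\colon g \cp{} g^* \celto (k \rp \sigma(e \cp{} e^*)) \cp{} k^*, &
k_2&\colon (k \rp \sigma(\un u)) \cp{} k^* \celto \un(\bd{}{-}g), \\
k_3&\colon \un(\bd{}{+}g) \celto ({k'}^* \rp \sigma(\un v)) \cp{} k', &
k_4&\colon ({k'}^* \rp \sigma(e^* \cp{} e)) \cp{} k' \celto g^* \cp{} g.
\end{align*}
If $z\colon e \cp{} e^* \celto \un u$ and $h\colon \un v \celto e^* \cp{} e$ are invertors of $e$, then $(k_1 \rp \sigma z) \cp{} k_2$ and $(k_3 \rp \sigma h) \cp{} k_4$ are invertors of $g$ which belong to $A$.
By coinduction, $A$ consists of equivalences.
When $k$ and $k'$ are the units on $\sigma u$ and $\sigma v$, we have $g \simeq \sigma e$, so $\sigma e$ is an equivalence.
\end{proof}

\subsection{Substitution for a generic cell}

\begin{thm}\label{thm:sub}
Let $\sigma\colon X \sub Y$ be a substitution, $x\colon v \celto w$ a generic cell over $X$, and $a\colon \sigma v \celto \sigma w$ a round diagram in $Y$.
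Then $\sigma$ extends to a substitution $X[x] \sub Y$ with $\sigma x = a$.
\end{thm}
\begin{proof}
Let $U$ be the shape of $x$ and $n \eqdef \dim U$.
We construct a labelling $K$ of $U$ and, for each cartesian map of atoms $q\colon W \to U$, a labelling $H_q$ of $M_q$, such that
\begin{enumerate}[label=(\roman*)]
\item $H_q$ restricts to $H_{q|_{\cl{y}}}$ on $M(\cl{y})$, for each $y \in W$,
\item $H_q$ agrees with $K$ on $q(W)$,
\item $H_q$ lies in $\sk_{\dim q(W)}Y$.
\end{enumerate}
On $\partial U$, let $K$ be the labelling which $\sigma$ assigns to $x|_{\partial U}$.
If $q$ is not surjective, then by Proposition \ref{prop:cyl} $x\pi_q$ is a cell of $X$, which factors through $x|_{q(W)}$.
We let $H_q \eqdef \sigma_{x\pi_q}$, and (i)--(iii) hold.

For surjective $q$, we proceed by induction on $m \eqdef \dim W \geq n$.
The labellings of $M(\cl{y})$ for $y \in \partial W$ are already defined.
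They agree on common atoms, by (i) for the elements of $W$ and $\widehat W$, and by (ii) for the elements of $U$.
So they glue to a labelling $L$ of $M(\partial W)$ in $\sk_n Y$.
For $k < m$, the round diagram $L(M(\bd{k}{\alpha}W))$ has dimension $k+1$ and, by (iii), lies in the $k$-skeleton.
It is therefore an equivalence in $\sk_n Y$.

If $m = n$, then by \ref{c:ez} we may take $q$ to be the identity, and the complement of $M(\partial W)$ is $\{\top, q(\top), \hat\top\}$.
We extend $L$ over $\top$ by $a$, and then over $q(\top)$ and $\hat\top$ by Lemma \ref{lem:horn}, applied in $\sk_n Y$.
This defines $H_q$, and we complete the definition of $K$ by $K \eqdef H_q|_{q(W)}$.
If $m > n$, then $q(\partial W) = U$, so the complement of $M(\partial W)$ is $\{\top,\hat\top\}$.
We obtain $H_q$ from Lemma \ref{lem:horn} with $\omega = \top$, again in $\sk_n Y$.
In both cases (i)--(iii) hold.

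Now let $\sigma_{xq} \eqdef H_q|_W$.
When $q$ is not surjective, this is the given labelling, because $\pi_q|_W = q$.
So we have an extension of $\sigma$ to all cells of $X[x]$, with $\sigma x = a$, and it is compatible with restrictions by (i).
A cell outside $X$ lies in $\sk_r X[x]$ only if $r \geq n$, so skeleta are preserved by (iii).
\end{proof}

\noindent
Following \cite{CH24c}, an \emph{$(\infty,\infty)$-category} is a diagrammatic set in which each round diagram is equivalent to a cell.

\begin{cor}\label{cor:completion}
Every diagrammatic set $X$ embeds into an $(\infty,\infty)$-category $\overline X$ with the same $0$-cells, in such a way that $[v,w]_X \to [v,w]_{\overline X}$ is a bijection for all parallel round diagrams $v,w$ in $X$.
\end{cor}
\begin{proof}
Let $X_0 \eqdef X$, with the identity substitution.
Given $\sigma\colon X_k \sub X$, form $X_{k+1}$ by attaching a generic cell $v \celto w$ for each triple of parallel round diagrams $v,w$ in $X_k$ and a round diagram $a\colon \sigma v \celto \sigma w$.
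Apply Theorem \ref{thm:sub} to each new cell, sending it to $a$.
These extensions agree on $X_k$, so they define $\sigma$ on $X_{k+1}$.
On the union $\overline X$, we obtain $\sigma\colon \overline X \sub X$ which is the identity on $X$.
Since molecules are finite, for all parallel round $v,w$ in $\overline X$, each round $\sigma v \celto \sigma w$ lifts to a cell $v \celto w$.

Let $A$ be the set of round $e\colon u \celto v$ in $\overline X$ such that $\sigma e$ is an equivalence.
Lift a weak inverse of $\sigma e$ to $e^*\colon v \celto u$.
By Proposition \ref{prop:preserve}, $\sigma(e \cp{} e^*) \simeq \sigma(\un u)$ and $\sigma(\un v) \simeq \sigma(e^* \cp{} e)$, and these equivalences lift to invertors in $A$.
So $A$ consists of equivalences, and for parallel round diagrams we have $u \simeq u'$ if and only if $\sigma u \simeq \sigma u'$.
In particular, a round diagram $u$ of positive dimension is equivalent to a parallel cell lifting $\sigma u$.
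If $v,w$ are in $X$, then $\sigma$ induces an injective left inverse to $[v,w]_X \to [v,w]_{\overline X}$, which is therefore a bijection.
\end{proof}

\section{Generic equivalences}\label{sec:nat}

Throughout this section, $x\colon v \celto w$ is a generic cell over $X$, of shape $U$ and dimension $n$.
Note that $x$ is the only cell of dimension $\leq n$ outside $X$.

\subsection{Occurrences}

\begin{dfn}[Occurrence]
An \emph{occurrence of $x$} in a diagram $u\colon V \to X[x]$ is an element $t \in V$ such that $u|_{\cl{t}} = x$.
\end{dfn}

\noindent
Counting occurrences of a generator is a familiar device for polygraphs \cite{Mak05}.

\begin{lem}\label{lem:occ}
Let $p\colon W \to U$ be a surjective cartesian map of atoms with $\dim W = n+1$.
Then $x$ occurs exactly once in $\bd{}{-}(xp)$ and exactly once in $\bd{}{+}(xp)$.
\end{lem}
\begin{proof}
We have $p(\bd{}{\alpha}W) = \bd{n}{\alpha}U = U$.
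The elements of $\bd{}{\alpha}W$ over the greatest element of $U$ have dimension $n$, so by \ref{c:ez} they are the occurrences of $x$.
They are pairwise incomparable, and by finality they form a connected set, so there is exactly one.
\end{proof}

\begin{lem}\label{lem:linear}
Let $u$ and $u'$ be round $n$-dimensional diagrams in $X[x]$.
\begin{enumerate}
\item If there is a round diagram $u \celto u'$, then $x$ occurs equally often in $u$ and $u'$.
\item If $x$ occurs exactly once in $u$, then $u = \G x$ for a round context $\G$ in $X$.
\end{enumerate}
\end{lem}
\begin{proof}
By \ref{c:order}, $u'$ is obtained from $u$ by repeatedly replacing the input of an $(n+1)$-cell with its output.
If the cell is in $X$, neither contains $x$; otherwise, Lemma \ref{lem:occ} applies.

For the second claim, we show by induction that any $n$-dimensional pasting diagram with one occurrence of $x$ is of the form $\G x$.
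If it is a cell, it is $x$.
Otherwise, it is a pasting $u_1 \cp{k} u_2$ of proper subdiagrams, with $k < n$.
One factor contains the occurrence, and the inductive hypothesis applies to it.
The other lies in $X$ and has dimension $\leq n$, so pasting with it is a context.
If $\G x$ is round, then so is $\G$ by definition.
\end{proof}

\subsection{Naturality}

Let $Z$ be obtained from $X$ by attaching two generic cells $x^-,x^+\colon v \celto w$ and then a generic cell $z\colon x^- \celto x^+$, of shape $O \eqdef U \celto U$.
We write $u \mapsto u^\alpha$ for the morphism $X[x] \to Z$ which fixes $X$ and sends $x$ to $x^\alpha$.

\begin{lem}\label{lem:slide}
Let $c$ be an $(n+1)$-cell of $X[x]$ outside $X$.
Then $z \lp c^+ \simeq c^- \rp z$ in $Z$, where $z$ is pasted at the occurrences given by Lemma \ref{lem:occ}.
\end{lem}
\begin{proof}
Write $c = xp$ with $p\colon W \to U$, and let $p^\alpha\colon W \to O$ be $p$ followed by the inclusion of $U$ as $\bd{}{\alpha}O$.
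By Lemma \ref{lem:occ}, $W$ consists of $B \eqdef p^{-1}\partial U$, one occurrence in each of $\bd{}{-}W$ and $\bd{}{+}W$, and the greatest element.
The maps $p^-$ and $p^+$ agree on $B$.
So $\id_O \lp p^+$ and $p^- \rp \id_O$ are diagrams in $O$ of the same type $\bd{}{-}p^- \celto \bd{}{+}p^+$, and they are round by \ref{c:round}.
We can then form the atom
\[ S \eqdef (O \lp W^+) \celto (W^- \rp O), \]
where $W^\alpha$ is a copy of $W$.
Let $\bar p\colon S \to O$ be $p^\alpha$ on $W^\alpha$ and the identity on both copies of $O$, and let it send the greatest element $\top_S$ to the greatest element $\top_O$.
We show that $\bar p$ is a cartesian map; only the conditions at $\top_S$ need checking.

For $k \leq n$, we have $\bd{k}{\alpha}S = \bd{k}{\alpha}W^\alpha$, which $p^\alpha$ sends onto $\bd{k}{\alpha}O$ by a final function.
Each of $\bd{}{-}S$ and $\bd{}{+}S$ is sent onto $O$, and is the union of a copy of $O$ and some $W^\alpha$, which share an occurrence $t$.
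An element $s$ of the copy of $O$ is below $\top_O$.
An element $s$ of $W^\alpha$ is joined to it by $s \leq \top_{W^\alpha} \geq t \leq \top_O$, whose terms all have image $\geq \bar p(s)$.
This proves finality, so $\bar p$ is a map.

The two copies of $B$ lie in $\bd{n}{}S$, where they are identified, and so $\bar p^{-1}(\bd{}{\alpha}O) = W^\alpha$.
Hence the cartesian lift for $p^\alpha$ of an element of $\bd{}{\alpha}O$ is also its cartesian lift for $\bar p$, while that of $\top_O$ is $\top_S$.
We conclude that $z\bar p$ is a degenerate cell of type $z \lp c^+ \celto c^- \rp z$.
\end{proof}

\begin{prop}\label{prop:slide}
Let $\F,\G$ be parallel round contexts on $\Pd X(v,w)$, and let $h\colon \F x \celto \G x$ be a round diagram in $X[x]$.
Then $\F z \cp{} h^+ \simeq h^- \cp{} \G z$ in $Z$.
\end{prop}
\begin{proof}
The two sides are $z \lp h^+$ and $h^- \rp z$, so they are round.
Take $c_1,\ldots,c_m$ and $u_0,\ldots,u_m$ for $h$ as in \ref{c:order}.
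By the proof of Lemma \ref{lem:linear}, $x$ occurs exactly once in each $u_i$, and pasting $z$ at this occurrence turns $u_i^-$ into $u_i^+$.
So we have round diagrams
\[ D_i \eqdef \un(u_0^-) \rp c_1^- \rp \cdots \rp c_i^- \rp z \rp c_{i+1}^+ \rp \cdots \rp c_m^+, \qquad 0 \leq i \leq m, \]
with $D_0 \simeq \F z \cp{} h^+$ and $D_m \simeq h^- \cp{} \G z$ by unitors.

If $c_i$ is in $X$, then the occurrence of $x$ in $u_{i-1}$ is not in $\bd{}{-}c_i$, so its closure misses the interior of $\bd{}{-}c_i$.
Then $z$ and $c_i$ are both attached to $u_{i-1}^-$, in the same way in either order, and $D_{i-1} = D_i$.
If $c_i$ is not in $X$, then the occurrences in $u_{i-1}$ and $u_i$ are those of $\bd{}{-}c_i$ and $\bd{}{+}c_i$.
Then $D_i$ is obtained from $D_{i-1}$ by replacing the rewritable subdiagram $z \lp c_i^+$ with $c_i^- \rp z$, and $D_{i-1} \simeq D_i$ by Lemma \ref{lem:slide}.
\end{proof}

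\begin{comm}
Proposition \ref{prop:slide} is close in spirit to the naturality construction of Benjamin, Markakis, Offord, Sarti, and Vicary for operations of algebraic weak $\omega$-categories \cite{BMOSV25}.
\end{comm}

\begin{thm}\label{thm:nat}
Let $\F,\G$ be parallel round contexts on $\Pd X(v,w)$.
Then $\F x \simeq \G x$ in $X[x]$ if and only if $f\F \simeq f\G$ for all morphisms $f\colon X \to Y$.
\end{thm}
\begin{proof}
For one direction, take $Y = X[x]$ and evaluate at $x$.
For the other, observe that $\F x \simeq \G x$ is preserved by the induced morphism $X[x] \to Y[x]$, so we may assume that $f$ is the identity.

Say that a family $\vartheta$ between two parallel round contexts $\F,\G$ in $X$, of any dimension, is \emph{generic} if there are an equivalence $h\colon \F x \celto \G x$ and, for each index $a$, a substitution $\sigma^a\colon X[x] \sub X$ which fixes $X$, such that $\sigma^ax = a$ and $\vartheta a = \sigma^ah$.
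By \eqref{eq:layers} and Proposition \ref{prop:preserve}, each $\sigma^ah$ is an equivalence $\F a \celto \G a$.
By Theorem \ref{thm:sub}, a generic family exists whenever $\F x \simeq \G x$.

Let $\vartheta$ be generic, let $a,b$ be two indices, and let $z'\colon a \celto b$ be a generic cell over $X$.
Together, $\sigma^a$ and $\sigma^b$ define a substitution $X[x^-,x^+] \sub X[z']$.
By Theorem \ref{thm:sub}, it extends to $Z$ with $z \mapsto z'$.
Applying the extension to Proposition \ref{prop:slide}, we get
\[ \F z' \cp{} \vartheta b \simeq \vartheta a \cp{} \G z' \quad \text{in } X[z']. \]
So there is a generic family from ${\F_{a,b}-} \cp{} \vartheta b$ to $\vartheta a \cp{} {\G_{a,b}-}$.
By coinduction, generic families are natural equivalences.
\end{proof}

\section{Absolutely invertible contexts}\label{sec:main}

\subsection{The characterisation}

\begin{dfn}[Absolutely invertible context]
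A round context $\F$ in $X$ is \emph{absolutely invertible} if $f\F$ has a weak inverse for each morphism $f\colon X \to Y$.
\end{dfn}

\noindent
To state the homotopical form of this property, we need three facts from \cite{CH24c}.
There is a model structure on diagrammatic sets whose cofibrations are the monomorphisms and whose fibrant objects are the $(\infty,\infty)$-categories.
Each atom $W$ of positive dimension embeds into a \emph{walking equivalence} $\widetilde W$, and a cell of shape $W$ extends to $\widetilde W$ if and only if it is an equivalence.
Finally, if $A$ is a round molecule and $\langle A \rangle$ is the atom with the same boundary, then the inclusion of $A$ into the walking equivalence of shape $A \celto \langle A \rangle$ is an acyclic cofibration.

\begin{dfn}[Universal equation]
Let $\F\colon \Pd X(v,w) \to \Pd X(v',w')$ be a round context, let $x\colon v \celto w$ be generic, and let $A$ be the shape of $\F x$.
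We let $X[x] \to X_\F$ be the pushout of the acyclic cofibration above along $\F x\colon A \to X[x]$.
Then $X_\F$ contains a generic cell $y\colon v' \celto w'$ and an equivalence $\F x \celto y$.
The \emph{universal equation} of $\F$ is the inclusion $j_\F\colon X[y] \to X_\F$.
\end{dfn}

\begin{thm}\label{thm:main}
Let $X$ be a diagrammatic set, $\F\colon \Pd X(v,w) \to \Pd X(v',w')$ a round context, and $x\colon v \celto w$, $y\colon v' \celto w'$ generic cells.
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\F$ is absolutely invertible;
\item there is a round context $\G$ in $X$ such that $f\G$ is a weak inverse of $f\F$ for all $f\colon X \to Y$;
\item for all $f\colon X \to Y$, the function $[fv,fw]_Y \to [fv',fw']_Y$ induced by $f\F$ is a bijection;
\item the same holds whenever $Y$ is an $(\infty,\infty)$-category;
\item there is a round $s\colon v \celto w$ in $X[y]$ with $\F s \simeq y$, and each round $t\colon v \celto w$ in $X[x]$ with $\F t \simeq \F x$ satisfies $t \simeq x$;
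\item $j_\F$ is an acyclic cofibration.
\end{enumerate}
\end{thm}
\begin{proof}
The implications from (b) to (a), from (a) to (c), and from (c) to (d) and (e) are immediate.
Moreover, (d) implies (c) by Corollary \ref{cor:completion} applied to $Y$.

Assume (e).
By Lemma \ref{lem:linear}, $y$ occurs exactly once in $\F s$.
Since $\F$ is a context in $X$, it occurs exactly once in $s$, so $s = \G y$ for a round context $\G$ in $X$.
Now $\F\G y \simeq y$, and Theorem \ref{thm:nat} gives $f(\F\G) \simeq -$ for all $f$.
Taking for $f$ the inclusion into $X[x]$ and evaluating at the round diagram $\F x$, we get $\F\G\F x \simeq \F x$.
By assumption $\G\F x \simeq x$, and Theorem \ref{thm:nat} gives $f(\G\F) \simeq -$ for all $f$.
This proves (b).

It remains to compare (d) and (f).
We work in the model category of diagrammatic sets under $X$, where $X[x]$, $X[y]$, and $X_\F$ are cofibrant.
Let $\mathsf{I}$ be the identity context on $\Pd X(v,w)$.
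The acyclic cofibration $X[x] \to X_{\mathsf{I}}$ has a retraction, which sends the adjoined equivalence to the cell $\un x$.
This retraction is a weak equivalence, and restricts to the codiagonal on $X[x] \amalg_X X[x] \subseteq X_{\mathsf{I}}$.
So $X_{\mathsf{I}}$ is a cylinder object for $X[x]$.

Let $f\colon X \to Y$ with $Y$ fibrant.
It follows that homotopy classes of morphisms $X[x] \to Y$ under $X$ are cells $fv \celto fw$, modulo the cells between them which are equivalences.
Each round diagram in $Y$ is equivalent to a cell, so this set is $[fv,fw]_Y$.
In the same way, $X[y]$ represents $[fv',fw']_Y$.
Since $X[x] \to X_\F$ is a weak equivalence, $X_\F$ also represents $[fv,fw]_Y$.
Because $\F x \simeq y$ in $X_\F$, precomposition with $j_\F$ is then the function induced by $f\F$.
By the Yoneda lemma in the homotopy category, $j_\F$ is a weak equivalence if and only if (d) holds.
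\end{proof}

\begin{comm}
Condition (f) strengthens the uniqueness in the division lemma.
Given an $(\infty,\infty)$-category $Y$, a morphism $f\colon X \to Y$, and a cell $b\colon fv' \celto fw'$, the space of solutions to $(f\F)x \qeq b$ is the homotopy fibre over $(f,b)$ of the map of derived mapping spaces $\mathrm{Map}(X_\F,Y) \to \mathrm{Map}(X[y],Y)$.
These spaces are all contractible if and only if $\F$ is absolutely invertible.
For weakly invertible contexts, (f) is a counterpart of the acyclicity of marked horns in \cite{CH24c}.
\end{comm}

\noindent
Given round $a,b\colon v \celto w$, let $\R_{a,b}\F \eqdef {\F_{a,b}-} \cp{} \un(\F b)$, a round context on $\Pd X(a,b)$.
The \emph{rounded higher contexts} of $\F$ are obtained by iterating this operation \cite[Section 5.1]{CH24b}.

\begin{prop}\label{prop:closure}
Let $X$ be a diagrammatic set.
\begin{enumerate}
\item Weakly invertible round contexts are absolutely invertible.
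\item If two of the round contexts $\F$, $\G$, $\G\F$ are absolutely invertible, so is the third.
\item If $\F$ is absolutely invertible, so are its rounded higher contexts.
\end{enumerate}
\end{prop}
\begin{proof}
The first claim is \cite[Theorem 5.22]{CH24b}, as morphisms preserve weakly invertible contexts.
The second follows from condition (c).
For the third, since $\R$ commutes with morphisms, it suffices to show that $\R_{a,b}\F$ has a weak inverse whenever $\F$ has a weak inverse $\G$.
By \cite[Lemmas 5.5, 5.6, 5.7]{CH24b}, combined as in the proof of Lemma 5.21 there, $\G\F \simeq -$ implies that
\[ \E\,(\R_{\F a,\F b}\G)(\R_{a,b}\F) \simeq - \]
for some weakly invertible round context $\E$.
The same fact, applied to $\F\G \simeq -$, shows that $\R_{\F a,\F b}\G$ has a left inverse up to $\simeq$, and so does $\E$.
Thus $\E\,\R_{\F a,\F b}\G$ is a left inverse of $\R_{a,b}\F$ which itself has a left inverse, so it is a weak inverse.
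\end{proof}

\subsection{Transposition along adjunctions}

Let $n \geq 2$.
By \cite[Proposition 4.3]{CH24b}, there is a bicategory $\mathscr{B}_{n-2}X$ whose 0-cells and 1-cells are the round diagrams of dimensions $n-2$ and $n-1$, and whose set of 2-cells from $v$ to $w$ is $[v,w]_X$.
Its identities and unit constraints are given by units and unitors.
Composition of 1-cells and vertical composition $\circ$ are given by pasting, while the horizontal composite $[b] * [a]$ is the class of $a \cp{n-2} b$ followed by the unit on its output.
Morphisms of diagrammatic sets preserve all this structure.

\begin{dfn}[Transposition]
Let $g\colon s \celto t$ be left adjoint to $\bar g\colon t \celto s$ in $\mathscr{B}_{n-2}X$, with counit represented by $\xi\colon \bar g \cp{} g \celto \un t$.
Given 1-cells $v\colon s \celto o$ and $w\colon t \celto o$, the \emph{transposition} is the $n$-dimensional context
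\[
\T \eqdef (\bar g \cp{n-2} -) \cp{n-1} (\xi \lp (\lambda w)^\dagger)\colon \Pd X(v, g \cp{} w) \to \Pd X(\bar g \cp{} v, w),
\]
where $(\lambda w)^\dagger\colon \un t \cp{} w \celto w$ is the reversed unitor.
We have $\T x = x \lp (\xi \lp (\lambda w)^\dagger)$, so $\T$ is round by \ref{c:round}.
\end{dfn}

\begin{thm}\label{thm:mates}
In any diagrammatic set, transpositions and all their rounded higher contexts are absolutely invertible.
\end{thm}
\begin{proof}
Let $a\colon v \celto g \cp{} w$ be round, and let $d$ be a round diagram of dimension $n$ with input $\bar g \cp{} g \cp{} w$.
Removing two units,
\[ [d] \circ ([a] * 1_{\bar g}) = [\un\bar g \lp (a \lp (\un(\bd{}{-}d) \cp{} d))] = [a \lp d]. \]
The same calculation applies to $1_w * [\xi]$, so
\[ [\T a] = [(\lambda w)^\dagger] \circ (1_w * [\xi]) \circ ([a] * 1_{\bar g}). \]
This is the mate of $[a]$, and taking mates is a bijection in any bicategory \cite{KS74}.
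A morphism $f\colon X \to Y$ preserves the adjunction, so $f\T$ is a transposition in $Y$, and also induces a bijection.
We conclude by Theorem \ref{thm:main} and Proposition \ref{prop:closure}.
\end{proof}

\begin{rmk}
The same proof applies to the dual transpositions, which use the unit or act on the other side.
\end{rmk}

\subsection{Comparison with weakly invertible contexts}

We refer to elements of dimension $0$ and $1$ as vertices and edges.

\begin{prop}\label{prop:strict}
There is a diagrammatic set which has, for each $n \geq 2$, an absolutely invertible $n$-dimensional context parallel to no weakly invertible context.
\end{prop}
\begin{proof}
Consider the posets $s \eqdef \{0 < 1\}$ and $t \eqdef \{*\}$.
Let a cell of $X$ of shape $W$ be an assignment of $s$ or $t$ to each vertex and of a monotone function to each edge, such that, for each 2-dimensional element $z$, the composite along $\bd{}{-}z$ is pointwise below the composite along $\bd{}{+}z$.
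A map $p$ acts by pullback, with identities on the collapsed edges.
This is well-defined because $p$ sends the path $\bd{1}{\alpha}z$ onto $\bd{1}{\alpha}p(z)$ by a final map, which only contracts some edges.

Write $|u|$ for the composite of a 1-dimensional diagram $u$.
If $|u| \leq |u'|$, there is a cell $u \celto u'$.
Conversely, by \ref{c:order}, a round diagram $u \celto u'$ can only exist if $|u| \leq |u'|$.
So the composite of a 1-dimensional equivalence is an isomorphism, and $s \not\simeq t$.
Any two parallel round diagrams of dimension $\geq 2$ are joined by a cell.
By coinduction, all round diagrams of dimension $\geq 3$ are equivalences, so parallel 2-cells of $\mathscr{B}_0X$ are equal.
It follows that the unique $g\colon s \to t$ is left adjoint in $\mathscr{B}_0X$ to the function $\bar g$ with value $1$.

Let $\T$ be the transposition with $w \eqdef \un t$ and $v \eqdef g \cp{} w$.
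Together with its rounded higher contexts at the iterated units on $v$, it gives an absolutely invertible context in each dimension $n \geq 2$.
Each of these changes the input 0-boundary of its arguments from $s$ to $t$.
On the other hand, a weakly invertible context preserves the input 0-boundary up to $\simeq$.
This follows by induction on its construction, as the only generator which changes that boundary is left pasting with a 1-dimensional equivalence.
\end{proof}

\begin{prop}\label{prop:one}
A $1$-dimensional context is absolutely invertible if and only if it is weakly invertible.
\end{prop}
\begin{proof}
One direction is in Proposition \ref{prop:closure}.
For the other, let $x\colon v \celto w$ be a generic 1-cell.
We first define an operation which erases everything from the first occurrence of $x$ onwards.

Each pasting diagram $u\colon V \to X[x]$ has a unique \emph{height} function from the vertices of $V$ to $\mathbb{N}$ which vanishes at $\bd{0}{-}V$, increases by $1$ along each occurrence of $x$, and is constant along other edges.
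Uniqueness holds because molecules are connected.
The height is $0$ on a cell of $X$, while on a cell $xp$ it is $0$ over the input of $x$ and $1$ over its output.
On a pasting, the heights of the two factors differ by a constant on their connected intersection, and we shift the second up by this constant.

Let $u^\flat\colon V \to X$ agree with $u$ on the atoms where the height vanishes, and be constant at $v$ on all other atoms.
This is consistent: if the height vanishes on a face of an atom but not on the atom, then the atom carries a cell $xp$, and the face lies over the input of $x$, so it is already constant at $v$.
The operation $(-)^\flat$ commutes with $\bd{k}{\alpha}$ and $\cp{k}$ for $k \geq 1$, since these preserve the input vertex.
It also commutes with units, since the height of $\un u$ is pulled back from that of $u$.
By coinduction, it preserves equivalences of dimension $\geq 2$.

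Now let $\F = \ell \cp{0} - \cp{0} r$ be absolutely invertible, and let $\G = \ell' \cp{0} - \cp{0} r'$ be as in Theorem \ref{thm:main}(b).
Applying $(-)^\flat$ to $\G\F x \simeq x$, and the corresponding operation to $\F\G y \simeq y$, and removing repeated units, we obtain
\[ \ell' \cp{0} \ell \cp{0} \un v \simeq \un v, \qquad \ell \cp{0} \ell' \cp{0} \un v' \simeq \un v'. \]
So $\ell$ is either a 0-cell or an equivalence with weak inverse $\ell' \cp{0} \un v'$.
Dually, $r$ is a 0-cell or an equivalence, and $\F$ is weakly invertible.
\end{proof}

\begin{thebibliography}{BMOSV25}
\small

\bibitem[BMOSV25]{BMOSV25}
T.~Benjamin, I.~Markakis, W.~Offord, C.~Sarti, and J.~Vicary.
Naturality for higher-dimensional path types.
arXiv:2501.11620, 2025.

\bibitem[CH24a]{CH24a}
C.~Chanavat and A.~Hadzihasanovic.
Diagrammatic sets as a model of homotopy types.
arXiv:2407.06285, 2024.

\bibitem[CH24b]{CH24b}
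C.~Chanavat and A.~Hadzihasanovic.
Equivalences in diagrammatic sets.
arXiv preprint, October 2024.

\bibitem[CH24c]{CH24c}
C.~Chanavat and A.~Hadzihasanovic.
Model structures for diagrammatic $(\infty,n)$-categories.
arXiv:2410.19053, 2024.

\bibitem[CH25]{CH25}
C.~Chanavat and A.~Hadzihasanovic.
Semi-strictification of $(\infty,n)$-categories.
arXiv:2507.00146, 2025.

\bibitem[Cha25a]{Cha25a}
C.~Chanavat.
Gray products of diagrammatic $(\infty,n)$-categories.
arXiv:2505.01387, 2025.

\bibitem[Cha25b]{Cha25b}
C.~Chanavat.
Homotopy theory of stricter $n$-categories.
arXiv:2509.26563, 2025.

\bibitem[FHM24]{FHM24}
S.~Fujii, K.~Hoshino, and Y.~Maehara.
$\omega$-weak equivalences between weak $\omega$-categories.
arXiv:2406.13240, 2024.

\bibitem[Had24]{Had24}
A.~Hadzihasanovic.
\emph{Combinatorics of higher-categorical diagrams}.
arXiv:2404.07273, 2024.

\bibitem[HL23]{HL23}
S.~Henry and F.~Loubaton.
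An inductive model structure for strict $\infty$-categories.
arXiv preprint, 2023.

\bibitem[KS74]{KS74}
G.~M.~Kelly and R.~Street.
Review of the elements of 2-categories.
In \emph{Category Seminar}, Lecture Notes in Mathematics 420, Springer, 1974.

\bibitem[LMW10]{LMW10}
Y.~Lafont, F.~M\'etayer, and K.~Worytkiewicz.
A folk model structure on omega-cat.
\emph{Advances in Mathematics} 224, 2010.

\bibitem[Mak05]{Mak05}
M.~Makkai.
The word problem for computads.
Manuscript, 2005.

\end{thebibliography}
\end{document}
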